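\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\varand}{\textsc{VArand}\xspace}
\newcommand{\conflictest}{\textsc{Conflict-Est}\xspace}
\newcommand{\blockest}{\textsc{Block-Est}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}

\title{Counting Color Conflicts in a Random Order Stream,\\ One Block at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
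We consider \conflictest, the problem of estimating the number of monochromatic edges of a graph whose vertices arrive in a stream together with their colors. The main theorem of Bhattacharya, Bishnu, Mishra and Upasana states that, when the $n$ vertices arrive in random order and at least $T$ edges are monochromatic, one pass and $\tO(n/\sqrt T)$ space give a $(1\pm\eps)$-approximation with high probability. We give a short proof of this theorem. The algorithm cuts the stream into blocks, counts the monochromatic edges inside the blocks, and multiplies the count by the number of blocks. The only tool in the analysis is a Chernoff bound. With one more step, the same argument lowers the space to $\tO(1+n/T)$. So the earlier bound, which was conjectured to be tight, is not.
\end{abstract}
\noindent{\bf Keywords:} Random order streams, Graph coloring, Monochromatic edges.

\section{Introduction}\label{sec:intro}
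\noindent
Most work on graph coloring in streams asks for a proper coloring as the output. Bhattacharya, Bishnu, Mishra and Upasana~\cite{BBMU} asked instead how well a \emph{given} coloring can be checked. In their setting the color of a vertex is shown only once, when the vertex arrives. An edge can therefore be tested for a conflict only if its earlier endpoint is still in memory.

For an adversarial order of the vertices, they showed that estimating the number of conflicts takes $\widetilde\Theta(\min\{n,n^2/T\})$ space, where $T$ is a promised lower bound on that number. Their main theorem is that $\tO(n/\sqrt T)$ space suffices for a random order. Its proof stores a prefix of the stream and uses it to classify the vertices as having high or low monochromatic degree. The two classes get separate estimators. The low class is then divided into buckets of geometrically growing degree, and large and small buckets are analyzed separately.

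We prove the theorem with a single counter, and with no classification of the vertices and no buckets. The change is to keep refilling the memory, so that every vertex is stored for a short while.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and the streaming model}
\noindent{\bf Notations.}
We write $[k]=\{1,\ldots,k\}$. The input is a simple graph $G=(V,E)$ on $n\ge2$ vertices with a coloring $f:V\to[C]$. An edge $(u,v)$ is \emph{monochromatic} if $f(u)=f(v)$, and then $u$ and $v$ are \emph{monochromatic neighbors}. Let $M$ be the number of monochromatic edges, and let $d_M(v)$ be the number of monochromatic neighbors of $v$. Space is counted in words; a word holds a vertex, a color, or an $\Oh(\log n)$-bit integer. The notation $\tO(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$. Throughout,
\[
L=144\ln n .
\]

\noindent{\bf The streaming model.}
In the \textsc{Vertex Arrival in Random Order} (\varand) model, the vertices arrive in a uniformly random order. A vertex $v$ comes with its color $f(v)$ and is followed by its edges to earlier vertices, in any order. The colors of earlier vertices are not repeated. As in~\cite{BBMU}, the algorithm knows $n$ and makes one pass. Probabilities are over the order of the vertices and the coins of the algorithm, which are independent of each other.

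\subsection{Problem definition, results and the ideas}
\begin{problem}[\conflictest]
Given $\eps\in(0,1)$, a number $T$ with $1\le T\le M$, and the stream of $G$ and $f$, output $\widehat m$ with $\size{\widehat m-M}\le\eps M$.
\end{problem}

\noindent{\bf The results and the ideas involved.}
Table~\ref{tab:results} lists the bounds. Section~\ref{sec:main} contains the new proof of the main theorem of~\cite{BBMU}. Section~\ref{sec:better} contains the improvement, which is not needed for that proof.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c}
 & Space & Reference\\ \hline\hline
Upper bound & $\tO(n/\sqrt T)$ & \cite[Thm.~4.1]{BBMU}; new proof in Sec.~\ref{sec:main}, Thm.~\ref{theo:main}\\ \hline
Improved upper bound & $\tO(1+n/T)$ & Sec.~\ref{sec:better}, Thm.~\ref{theo:better}\\ \hline
Lower bound & $\Omega(n/T^2)$ & \cite[Thm.~5.1]{BBMU}\\ \hline
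\end{tabular}
\caption{Bounds for \conflictest in the \varand model.}
\label{tab:results}
\end{table}

The proof rests on two facts.
\begin{itemize}
\item If the stream is cut into $q$ blocks of suitably random lengths, then the vertices fall into the blocks independently and uniformly. So an edge lies inside a block with probability $1/q$.
\item If the vertices are listed by decreasing monochromatic degree, then each has at most $\sqrt{2M}$ monochromatic neighbors before it. So the count of monochromatic edges inside blocks is a sum of terms bounded by $\sqrt{2M}$, and it concentrates as soon as its mean $M/q$ is well above $\sqrt M$.
\end{itemize}

\subsection{Prior works}
\noindent
We know of no proof of the theorem other than the one in~\cite{BBMU}. The work closest to ours is that of Braverman, Viola, Woodruff and Yang~\cite[Sec.~3]{BVWY}. They estimate the second frequency moment of a random order stream by counting pairs of equal items inside blocks of fixed length. This corresponds to \conflictest on a complete graph, and our estimator is theirs, adapted to an arbitrary graph. Pagh and Tsourakakis~\cite{PT} sample edges by labeling the vertices at random and keeping the edges whose endpoints agree. Bhattacharya, Diaconis and Mukherjee~\cite{BDM} prove limit theorems for the number of such edges. Bhattacharya, Fang and Yan~\cite{BFY} study the corresponding number of triangles through a martingale over a carefully chosen order of the vertices.

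The other ingredients are also known. Random block lengths are a standard way to obtain independence from a random order; see~\cite[Lemma~3.1]{EGLM} and~\cite[Sec.~2.1]{FHM}. Ordering vertices by degree to gain a square root of the number of edges goes back at least to Chiba and Nishizeki~\cite{CN}. The Chernoff bound we use is a standard martingale form~\cite{Hoeffding,McDiarmid}. Our contribution is to combine these for \conflictest. Everything we use is proved below.

\section{\conflictest in \varand model}\label{sec:main}
\noindent
This section proves the main theorem of~\cite{BBMU}, in the following explicit form.

\begin{theo}\label{theo:main}
For every graph $G$ and coloring $f$, \conflictest can be solved in the \varand model with probability at least $1-n^{-10}$, using $\Oh\left(\frac{n\log n}{\eps^2\sqrt T}\right)=\tO\left(\frac{n}{\sqrt T}\right)$ space in the worst case.
\end{theo}

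\subsection*{The proof idea}

\paragraph*{Store one block at a time:}
Suppose the monochromatic edges form a star. A short stored prefix will probably miss the center, and this is why high degree vertices get separate treatment in~\cite{BBMU}. Algorithm~\ref{algo:block} instead stores each of $q$ consecutive blocks in turn. The center belongs to some block, and about a $1/q$ fraction of the leaves belong to the same one.

\paragraph*{Let the block lengths be random:}
The algorithm draws the block lengths as the loads of $q$ bins that receive $n$ random balls. This makes the blocks of different vertices exactly independent. Each length is drawn when it is needed and is forgotten afterwards.

\begin{algorithm}[h]
\caption{$\blockest(q)$: \conflictest in \varand model}\label{algo:block}
\DontPrintSemicolon
\KwIn{$G$ and $f$ in the \varand model, and an integer $q$ with $1\le q\le n^2$.}
\KwOut{An estimate $\widehat m$ of $M$.}
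Set $X=0$ and $r=n$.\;
\For{$j=1,\ldots,q$}{
 Toss $r$ coins, each showing heads with probability $\frac1{q-j+1}$. Let $b_j$ be the number of heads, and decrease $r$ by $b_j$.\;
 Set $S=\emptyset$.\;
 \For{(each of the next $b_j$ vertices $v$; these form block $j$)}{
  For each edge $(u,v)$ that follows $v$, add $1$ to $X$ if $u\in S$ and $f(u)=f(v)$.\;
  Store $v$, with its color, in $S$.\;
 }
}
Report $\widehat m=qX$.\;
\end{algorithm}

\subsection*{Proof of correctness}
For $j=q$ every coin shows heads, so the blocks cover $V$. Let $h(v)\in[q]$ be the block of $v$. At the end of the stream, $X$ is the number of monochromatic edges $(u,v)$ with $h(u)=h(v)$.

We use the following Chernoff bound, proved in Appendix~\ref{sec:prob}. It covers sums of independent variables, by taking $Z_i=Y_i$.

\begin{lem}\label{lem:chernoff}
Let $Z_1,\ldots,Z_N$ be random variables, let $K>0$, and let $Y_i\in[0,K]$ be a function of $Z_1,\ldots,Z_i$. Suppose that each $\E[Y_i\mid Z_1,\ldots,Z_{i-1}]$ is a constant $\mu_i$. Put $Y=\sum_iY_i$ and $\mu=\sum_i\mu_i$. Then, for all $\nu\ge\mu$ and $0<\delta\le1$,
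\[
\pr\left(\size{Y-\mu}\ge\delta\nu\right)\le2\exp\left(-\frac{\delta^2\nu}{4K}\right).
\]
\end{lem}

The theorem follows from two claims, one about the blocks and one about the estimate.

\begin{cl}\label{clm:blocks}
The labels $h(v)$, $v\in V$, are independent and uniform on $[q]$. With probability at least $1-2n^{-34}$, no block has more than $2(n/q+L)$ vertices.
\end{cl}

\begin{cl}\label{clm:estimate}
$\pr\left(\size{\widehat m-M}\ge\eps M\right)\le2\exp\left(-\frac{\eps^2\sqrt M}{6q}\right)$.
\end{cl}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\alpha=\eps^2\sqrt T/L$, and run $\blockest(q)$ with $q=\lceil\alpha\rceil$. Since $\sqrt T\le n$, we have $q\le n$. Halt with failure if some $b_j$ exceeds $2(n/q+L)$. The space is then always $\Oh(n/q+L)=\Oh\big(nL/(\eps^2\sqrt T)\big)$.

If $q=1$, the output is exactly $M$. Otherwise $q\le2\alpha\le2\eps^2\sqrt M/L$, and the bound in Claim~\ref{clm:estimate} is at most $2e^{-L/12}=2n^{-12}$. Together with Claim~\ref{clm:blocks}, the probability of halting or erring is at most $2n^{-34}+2n^{-12}\le n^{-10}$.
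\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:blocks}]
Throw $n$ balls independently and uniformly into $q$ bins. Given the contents of bins $1,\ldots,j-1$, each remaining ball is in bin $j$ independently with probability $1/(q-j+1)$. Hence $(b_1,\ldots,b_q)$ is distributed as the vector of bin loads.

Fix $g:V\to[q]$ and put $n_j=\size{g^{-1}(j)}$. We have $h=g$ exactly when $b_j=n_j$ for all $j$ and the stream lists first $g^{-1}(1)$, then $g^{-1}(2)$, and so on. The coins are independent of the order, so
\[
\pr(h=g)=\frac{n!}{n_1!\cdots n_q!}\,q^{-n}\cdot\frac{n_1!\cdots n_q!}{n!}=q^{-n}.
\]
This proves the first statement. Each $b_j$ is now a sum of independent indicators, and $\E[b_j]=n/q$. Lemma~\ref{lem:chernoff} with $K=\delta=1$ and $\nu=n/q+L$ gives $\pr(b_j>2\nu)\le2e^{-L/4}=2n^{-36}$. A union bound over the $q\le n^2$ blocks proves the second statement.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:estimate}]
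Fix a numbering $u_1,\ldots,u_n$ of $V$ with $d_M(u_1)\ge\cdots\ge d_M(u_n)$. It serves only the analysis and has nothing to do with the order of the stream. Let $N_i$ be the set of monochromatic neighbors of $u_i$ among $u_1,\ldots,u_{i-1}$, so that $\sum_i\size{N_i}=M$. Every $u\in N_i$ has $d_M(u)\ge d_M(u_i)\ge\size{N_i}$. Therefore
\begin{equation}\label{eqn:back}
\size{N_i}^2\le\sum_{u\in V}d_M(u)=2M .
\end{equation}
Let $Y_i$ be the number of $u\in N_i$ with $h(u)=h(u_i)$. Then $X=\sum_iY_i$, and $0\le Y_i\le\sqrt{2M}$ by~\eqref{eqn:back}. Whatever $h(u_1),\ldots,h(u_{i-1})$ are, $h(u_i)$ matches the label of any given $u\in N_i$ with probability $1/q$, by Claim~\ref{clm:blocks}. Thus
\begin{equation}\label{eqn:mean}
\E\left[Y_i\mid h(u_1),\ldots,h(u_{i-1})\right]=\size{N_i}/q .
\end{equation}
Apply Lemma~\ref{lem:chernoff} with $Z_i=h(u_i)$, $K=\sqrt{2M}$, $\nu=\mu=M/q$ and $\delta=\eps$. Since $4\sqrt2\le6$,
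\[
\pr\left(\size{qX-M}\ge\eps M\right)\le2\exp\left(-\frac{\eps^2M}{4q\sqrt{2M}}\right)\le2\exp\left(-\frac{\eps^2\sqrt M}{6q}\right).\qedhere
\]
\end{proof}

\section{An improved bound for \conflictest in \varand model}\label{sec:better}
\noindent
The bound $Y_i\le\size{N_i}$ is generous, because $Y_i$ counts only the vertices of $N_i$ that lie in one block. Taking this into account lets us square the number of blocks.

\begin{theo}\label{theo:better}
For every graph $G$ and coloring $f$, \conflictest can be solved in the \varand model with probability at least $1-n^{-10}$, using $\Oh\left(\log n+\frac{n\log^2n}{\eps^4T}\right)$ space in the worst case.
\end{theo}

\begin{proof}
Keep $\alpha$, $u_i$, $N_i$ and $Y_i$ as in Section~\ref{sec:main}. Run $\blockest(q)$ with $q=\lceil\alpha^2\rceil\le n^2$ and the same halting rule. The space is $\Oh(n/q+L)$, as required. If $q=1$ the output is exact, so assume $\alpha>1$. Then $\eps^2\sqrt M>L$ and $q\le2\eps^4M/L^2$. These two inequalities show, respectively, that $D=3\eps^2M/(qL)$ satisfies
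\[
D/2\ge\sqrt{2M}/q\qquad\text{and}\qquad D\ge L .
\]

Call $i$ \emph{crowded} if some block contains more than $D$ vertices of $N_i$. The number of vertices of $N_i$ in a given block is a sum of independent indicators, and its mean is at most $D/2$ by~\eqref{eqn:back}. By Lemma~\ref{lem:chernoff} with $K=\delta=1$ and $\nu=D/2$, it exceeds $D$ with probability at most $2e^{-D/8}\le2n^{-18}$. There are $nq\le n^3$ choices of $i$ and the block, so the probability that some $i$ is crowded is at most $2n^{-15}$.

Let $Y_i'=\size{N_i}/q$ if $i$ is crowded, and $Y_i'=Y_i$ otherwise. In both cases $0\le Y_i'\le D$. Whether $i$ is crowded is determined by $h(u_1),\ldots,h(u_{i-1})$, so~\eqref{eqn:mean} also holds for $Y_i'$. Lemma~\ref{lem:chernoff} with $Z_i=h(u_i)$, $K=D$, $\nu=M/q$ and $\delta=\eps$ gives
\[
\pr\left(\Big|q\sum_iY_i'-M\Big|\ge\eps M\right)\le2\exp\left(-\frac{\eps^2M}{4qD}\right)=2n^{-12}.
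\]
If no $i$ is crowded, then $X=\sum_iY_i'$. Hence the probability of halting or erring is at most $2n^{-34}+2n^{-15}+2n^{-12}\le n^{-10}$.
\end{proof}

\section{Conclusion and Discussion}
\noindent
Counting conflicts inside blocks proves the main theorem of~\cite{BBMU} and also improves it. The authors of~\cite{BBMU} conjectured that $n/\sqrt T$ is optimal up to polylogarithmic factors. Theorem~\ref{theo:better} refutes this: for $T=n$ and constant $\eps$, it uses $\Oh(\log^2n)$ words.

Their lower bound is $\Omega(n/T^2)$, and we have not improved it here. The lower bounds for the needle problem~\cite{LZ,BGLWWZ} suggest that $n/T$ is the right answer, since a color that appears about $\sqrt T$ times on a complete graph creates about $T$ conflicts.

\appendix
\section{Proof of Lemma~\ref{lem:chernoff}}\label{sec:prob}
\begin{proof}
After dividing all $Y_i$ and $\nu$ by $K$, we may assume $K=1$. Let $\size\lambda\le1$. Since $e^x\le1+x+x^2$ for $\size x\le1$, and $Y_i^2\le Y_i$,
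\[
\E\left[e^{\lambda Y_i}\mid Z_1,\ldots,Z_{i-1}\right]\le1+(\lambda+\lambda^2)\mu_i\le e^{(\lambda+\lambda^2)\mu_i}.
\]
Applying this for $i=N,N-1,\ldots,1$ gives $\E\big[e^{\lambda(Y-\mu)}\big]\le e^{\lambda^2\mu}\le e^{\lambda^2\nu}$. By Markov's inequality with $\lambda=\pm\delta/2$, each of the events $Y-\mu\ge\delta\nu$ and $Y-\mu\le-\delta\nu$ has probability at most $e^{\delta^2\nu/4-\delta^2\nu/2}=e^{-\delta^2\nu/4}$.
\end{proof}

\end{document}
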